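\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Tm}{T_{\max}}

\begin{document}
\title[Chemotaxis-Stokes system without cell diffusion]
{Global classical solutions for the three-dimensional chemotaxis-Stokes system without cell diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the chemotaxis-fluid system
\[
\left\{\begin{array}{l}
n_t+u\cdot\nabla n=\nabla\cdot(D(n)\nabla n)-\nabla\cdot(n\chi(c)\nabla c),\\[2pt]
c_t+u\cdot\nabla c=\Delta c-nf(c),\\[2pt]
u_t+\kappa(u\cdot\nabla)u=\Delta u+\nabla P+n\nabla\Phi,\qquad \nabla\cdot u=0
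\end{array}\right.
\]
in a smoothly bounded domain $\Omega\subset\R^3$, for a class of coefficients containing $\chi\equiv\mathrm{const}>0$ and $f(c)=c$. For $\kappa=0$ we show that no cell diffusion is needed to prevent blow-up. If $D\equiv0$, so that the first equation is hyperbolic, then smooth initial data of any size generate a unique global bounded classical solution. The bound is uniform over a class of diffusivities $0\le D(n)\le D_2n^{m-1}$, $0<m<1$, and this justifies the vanishing diffusion limit, with a rate. For $\kappa\neq0$, a singularity can form only if the velocity leaves the Prodi-Serrin classes. The proofs rest on a Liouville theorem for the system without cell diffusion.
\end{abstract}
\maketitle

\section{Introduction}
Aerobic bacteria suspended in water swim up the gradient of the oxygen that they consume, while their weight sets the water in motion. The model of Tuval et al.\ \cite{Tuval}, with the density-dependent motility introduced in \cite{DLM2}, is
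\begin{equation}\label{CNS}
\left\{\begin{array}{ll}
n_t+u\cdot\nabla n=\nabla\cdot(D(n)\nabla n)-\nabla\cdot(n\chi(c)\nabla c),& x\in\Omega,\ t>0,\\[2pt]
c_t+u\cdot\nabla c=\Delta c-nf(c),& x\in\Omega,\ t>0,\\[2pt]
u_t+\kappa(u\cdot\nabla)u=\Delta u+\nabla P+n\nabla\Phi,& x\in\Omega,\ t>0,\\[2pt]
\nabla\cdot u=0,& x\in\Omega,\ t>0.
\end{array}\right.
\end{equation}
Here $n$ is the cell density, $c$ the oxygen concentration, $u$ the velocity, $P$ the pressure and $\Phi$ the gravitational potential. The case $\kappa=0$ is called the chemotaxis-Stokes system. A central question is how much cell diffusion is needed to keep the cells from concentrating.

For $D\equiv1$, an entropy structure \cite{DLM1,W12} gives global classical solutions in two dimensions and global weak solutions in three \cite{W12,W16}. This structure is supercritical in three dimensions, and regularity for large data remained open until recently. Shi, Wang and Yang proved it for the chemotaxis-Stokes system in $\R^3$ \cite{SWY1}, and for the fluid-free system in bounded domains of any dimension \cite{SWY2}.

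Much work has been devoted to enhanced diffusion, $D(n)\simeq n^{m-1}$ with $m>1$. For the three-dimensional chemotaxis-Stokes system, locally bounded solutions were obtained for $m>\frac87$ in \cite{TW}. Bounded solutions were obtained for $m>\frac76$ in \cite{W15}, for $m>\frac98$ in \cite{W18}, and for all $m>1$ in \cite{Jin,W22}.

Less is known when diffusion is weakened. Zhang and Li \cite{ZL} constructed global weak solutions of \eqref{CNS} in convex three-dimensional domains for $m\ge\frac23$, and asked whether this exponent is optimal. Winkler \cite{W26} points out that little is known on whether the conditions on $m$ in the boundedness results are necessary. He shows that a critical exponent does exist in a radial parabolic-elliptic variant with prescribed oxygen on the boundary: for $D(n)=(1+n)^{-\alpha}$, all solutions are bounded if $\alpha<1$, while some blow up if $\alpha>1$.

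We show that the three-dimensional no-flux problem has no such threshold. Cell diffusion can be removed altogether. Let $\Omega\subset\R^3$ be a bounded domain with smooth boundary, not necessarily convex. We impose
\begin{equation}\label{BC}
D(n)\frac{\partial n}{\partial\nu}=\frac{\partial c}{\partial\nu}=0,\quad u=0\quad\mbox{on }\partial\Omega,\qquad (n,c,u)|_{t=0}=(n_0,c_0,u_0),
\end{equation}
where
\begin{equation}\label{data}
\left\{\begin{array}{l}
n_0\in C^1(\bar\Omega),\quad n_0\ge0,\\[2pt]
c_0\in C^3(\bar\Omega),\quad c_0\ge0,\quad c_0\not\equiv0,\quad \partial_\nu c_0|_{\partial\Omega}=0,\\[2pt]
u_0\in C^2(\bar\Omega;\R^3),\quad \nabla\cdot u_0=0,\quad u_0|_{\partial\Omega}=0.
\end{array}\right.
\end{equation}
We assume throughout that
\begin{equation}\label{H1}
\chi,f\in C^2([0,\infty)),\quad \chi>0,\quad f(0)=0,\quad \Phi\in W^{2,\infty}(\Omega),
\end{equation}
that the structural conditions of \cite{W12,W16,ZL} hold, namely
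\begin{equation}\label{H2}
(f/\chi)'>0,\qquad (f/\chi)''\le0,\qquad(\chi f)'\ge0\qquad\mbox{on }[0,\infty),
\end{equation}
and that
\begin{equation}\label{H3}
\chi'\le\chi^2\qquad\mbox{on }[0,\infty).
\end{equation}
These conditions are satisfied by any constant $\chi>0$ together with $f(c)=c$.

Our main result concerns the system without cell diffusion.

\begin{thm}\label{T1}
Let $\kappa=0$ and $D\equiv0$, and assume \eqref{data}-\eqref{H3}. Then \eqref{CNS}-\eqref{BC} has a unique global classical solution in the class described in Lemma \ref{Lloc}, and there is $C>0$ such that
\begin{equation}\label{bound}
\|n(t)\|_{L^\infty(\Omega)}+\|c(t)\|_{W^{1,\infty}(\Omega)}+\|u(t)\|_{L^\infty(\Omega)}\le C\qquad\mbox{for all }t>0.
\end{equation}
\end{thm}

The estimate is stable under the addition of diffusion. Fix $m\in(0,1)$ and $D_2>0$. We call $D$ \emph{admissible} if either $D\equiv0$, or $D\in C^2((0,\infty))$ satisfies
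\begin{equation}\label{HD}
\inf_{(0,s]}D>0\ \mbox{ and }\ D(s)\le D_2s^{m-1}\ \mbox{ for }s>0,\qquad s|D'(s)|\le D_2\ \mbox{ for }s\ge1.
\end{equation}
Whenever $D\not\equiv0$ we assume that $n_0>0$ in $\bar\Omega$.

\begin{thm}\label{T2}
Let $\kappa=0$ and assume \eqref{data}-\eqref{H3}. For every admissible $D$, the problem \eqref{CNS}-\eqref{BC} has a global classical solution $(n_D,c_D,u_D)$. It satisfies \eqref{bound} with a constant that depends on $D$ only through $m$ and $D_2$. If moreover $D\le\varepsilon$ on $(0,\infty)$, and $(n,c,u)$ is the solution from Theorem \ref{T1}, then for each $T>0$
\begin{equation}\label{rate}
\sup_{0<t<T}\Big\{\|n_D-n\|_{L^2(\Omega)}+\|c_D-c\|_{W^{1,2}(\Omega)}+\|u_D-u\|_{L^2(\Omega)}\Big\}\le C(T)\sqrt\varepsilon .
\end{equation}
\end{thm}

For the full system, any singularity must be a singularity of the fluid.

\begin{thm}\label{T3}
Let $\kappa\in\R$, let $D$ be admissible, and assume \eqref{data}-\eqref{H3}. If the solution from Lemma \ref{Lloc} has a finite maximal existence time $\Tm$, then $u\notin L^q((0,\Tm);L^p(\Omega))$ whenever $3<p<\infty$ and $\frac2q+\frac3p=1$.
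\end{thm}

\begin{rem}
(i) For suitable $m$ and $D_2$, \eqref{HD} covers $D(s)=ms^{m-1}$ with any $m\in(0,1)$, and $D(s)=(1+s)^{-\alpha}$ with any $\alpha>0$. Since the constant $C$ in \eqref{bound} is uniform, the values of $D$ on $[2C,\infty)$ play no role. Hence Theorem \ref{T2} also applies to $D\equiv\varepsilon$ for small $\varepsilon>0$.

(ii) Condition \eqref{H3} is not assumed in \cite{ZL}, and it is essential in Lemma \ref{Lkey}. We do not treat dimensions above three. Nor do we settle the question of \cite{ZL} on weak solvability past a possible fluid singularity when $\kappa\ne0$.
\end{rem}

Let us describe the proof. A rescaling argument reduces all three theorems to a Liouville theorem for the system with $D\equiv0$ and $u\equiv0$ (Theorem \ref{TL}). In that system the only regularizing effect is the dilution of cells by their own consumption. This effect is absent where oxygen is exhausted, so a large mass might hide in small depleted regions, unseen by any local entropy estimate. The main new step, Lemma \ref{Lkey}, excludes this. Consumption makes the chemotactic flow expand, and by \eqref{H3} sparsely populated regions can hardly contribute to this expansion. Dense cells must therefore spread out, which bounds their consumption. In three dimensions this bound produces a time at which no depleted region exists. From that time on, a local entropy inequality and a barrier argument control the density.

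Several ingredients have precedents. The change of variable \eqref{w} is the analogue of the effective flux identity for compressible fluids \cite{Hoff,Lions}; see \cite{VK} for two-dimensional potential flows. The entropy is that of \cite{DLM1,W12}. The use of a heat potential to show that rescaled signals converge to a constant, in combination with a localized entropy, appears in \cite{SWY1}. The selection of a good time and a good sphere is in the spirit of partial regularity theory \cite{CKN}.

Section 2 contains the local theory and a maximum principle. Section 3 introduces the limit problem. Consumption at high densities is estimated in Section 4, and the energy-type inequality is derived in Section 5. The Liouville theorem is proved in Section 6, and the main results in Section 7.

\medskip
{\it Notations.} We put $M_0:=\|c_0\|_{L^\infty(\Omega)}$ and
\[
X(s):=\int_0^s\chi,\qquad \phi(s):=e^{-X(s)},\qquad g(s):=\frac{f(s)}{\chi(s)} .
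\]
Thus $\phi'=-\chi\phi$, and \eqref{H3} says that $\phi''=(\chi^2-\chi')\phi\ge0$. By \eqref{H2}, $f(s)/s$ lies between two positive constants on $(0,M_0]$. For $z=(x,t)$ we write
\[
Q_r(z):=B_r(x)\times(t-r^2,t],\qquad Q^*_r(z):=B_r(x)\times(t-r^2,t+r^2),
\]
omitting the center when it is the origin. The heat kernel of $\R^3$ is $\Gamma$, and $*$ is convolution in space and time. The norm of $L^p(\Omega)$ is $\|\cdot\|_p$. The Stokes operator is $A$ and the Helmholtz projection is $\mathcal P$.

\section{Local solutions and a maximum principle}
We use the following standard estimates for the Neumann heat semigroup \cite{EI} and the Stokes semigroup \cite{Giga}. For $1<r<\infty$ and some $\omega_0>0$,
\begin{gather}
\|\nabla^ke^{t\Delta}h\|_\infty\le Ct^{-k/2}\|h\|_\infty\qquad(k=1,2,\ 0<t\le1),\label{heat}\\
\|e^{-tA}\mathcal Ph\|_\infty\le Ct^{-\frac3{2r}}e^{-\omega_0t}\|h\|_r,\qquad
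\|e^{-tA}\mathcal P\nabla\cdot H\|_\infty\le Ct^{-\frac12-\frac3{2r}}\|H\|_r .\label{stokes}
\end{gather}
Suppose that a solution satisfies $n\le N$ and $|u|\le U$ up to time $t_0$, where $N\ge1$, and let $G:=\sup_{t\le t_0}\|\nabla c(t)\|_\infty$. Duhamel's formula on intervals of length at most $\tau\le1$ gives $G\le C\tau^{-1/2}+C\tau^{1/2}(N+UG)$. Taking for $\tau$ a small multiple of $(N+U^2)^{-1}$, we obtain
\begin{equation}\label{gradc}
\|\nabla c(t)\|_\infty\le C(\sqrt N+U)\qquad\mbox{for }t\le t_0 .
\end{equation}

\begin{lem}\label{Lloc}
Let $\kappa\in\R$ and let $D$ be admissible. There exist $\Tm\in(0,\infty]$ and a classical solution of \eqref{CNS}-\eqref{BC} such that $c$ and $u$ belong to $C^0([0,\Tm);C^1(\bar\Omega))\cap C^{2,1}(\bar\Omega\times(0,\Tm))$, and
\[
\begin{array}{ll}
n\in C^0(\bar\Omega\times[0,\Tm))\cap C^{2,1}(\bar\Omega\times(0,\Tm))&\mbox{if }D\not\equiv0,\\[2pt]
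n\in C^1(\bar\Omega\times[0,\Tm)),\quad c\in C^{2,1}(\bar\Omega\times[0,\Tm))&\mbox{if }D\equiv0 .
\end{array}
\]
For $t>0$ we have $n\ge0$, $0<c\le M_0$ and $\int_\Omega n=\int_\Omega n_0$. If $\Tm<\infty$, then $n$ or $u$ is unbounded on $\Omega\times(0,\Tm)$.
\end{lem}

\begin{proof}
Let first $D\not\equiv0$. For $D$ positive and smooth on $[0,\infty)$ this is the usual local theory \cite{W12,TW,ZL}. A singularity of $D$ at $0$ is harmless, because $n$ stays away from zero. Indeed, as long as $n$ and $u$ are bounded, \eqref{gradc} and \eqref{HD} give $k>0$ such that
\[
\frac d{dt}\int_\Omega n^{-p}+k\int_\Omega|\nabla n^{-p/2}|^2\le Cp^2\int_\Omega n^{-p}\qquad(p\ge1),
\]
and Moser's iteration \cite{Ali} bounds $1/n$ on finite time intervals.

Let now $D\equiv0$. With $w:=n/\phi(c)$ and $b:=u+\nabla X(c)$, the first equation of \eqref{CNS} is equivalent, given the second, to
\begin{equation}\label{wloc}
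w_t+b\cdot\nabla w=(\chi^2-\chi')(c)\,|\nabla c|^2w-(\chi\phi f)(c)\,w^2 .
\end{equation}
Fix $\alpha\in(0,1)$ and a large $p$. Let $\hat n\ge0$ lie in the unit ball about $n_0$ in $C^{\alpha,\alpha/2}(\bar\Omega\times[0,T])$. For small $T$, solve the fluid equations and then the oxygen equation with $\hat n$ in place of $n$. This gives bounds for $u$ in $W^{2,1}_p$ and for $c$ in $C^{2+\alpha,1+\alpha/2}$ \cite{LSU,Sol}. The field $b$ is $C^1$ in $x$ and tangent to $\partial\Omega$. Hence \eqref{wloc} has a nonnegative solution $w$, bounded in $C^1(\bar\Omega\times[0,T])$, obtained along characteristics. The map $\hat n\mapsto\phi(c)w$ is continuous and compact, and it preserves the ball if $T$ is small. Schauder's theorem gives a solution, on an interval determined by the norm of the data in $C^1\times C^{2+\alpha}\times W^{2-2/p,p}$.

Suppose that $\Tm<\infty$ and that $n$ and $u$ are bounded. Then $u$ is bounded in $W^{2,1}_p$, and $c_t-\Delta c$ is bounded by \eqref{gradc}. By \eqref{heat},
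\[
|\nabla c(x,t)-\nabla c(y,t)|\le C|x-y|+C\int_0^1\min\{|x-y|s^{-1},s^{-1/2}\}\,ds .
\]
So $b$ is log-Lipschitz in $x$, and its flow is H\"older continuous uniformly up to $\Tm$. By \eqref{wloc} the same holds for $w$, and hence for $n$. Schauder estimates now bound $\nabla^2c$. Then \eqref{wloc} bounds $n$ in $C^1$, and consequently $c$ is bounded in $C^{2+\alpha}$. The solution can thus be continued, a contradiction.

The remaining assertions follow by integration and from the strong maximum principle.
\end{proof}

The density can reach a new maximum only where the oxygen gradient is large.

\begin{lem}\label{Lrec}
There is $C>0$, depending on $D$ only through $m$ and $D_2$, with the following property. If $C\le N<\sup_{\Omega\times(0,\Tm)}n$, then there is $z_0=(x_0,t_0)\in\bar\Omega\times(0,\Tm)$ such that
\begin{equation}\label{rec}
n\le N\ \mbox{ for }t\le t_0,\qquad Nc(z_0)\le C|\nabla c(z_0)|^2,\qquad \ln N\le C+C\int_0^{t_0}\|\nabla c\|_\infty^2\,dt .
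\end{equation}
\end{lem}

\begin{proof}
Choose $s_0\ge1+\|n_0\|_\infty$ with $D_2s_0^{m-1}\le\frac12$, and put
\[
h(s):=\ln s-\int_{s_0}^{\max\{s,s_0\}}\frac{D(\sigma)}\sigma\,d\sigma,\qquad W:=h(n)+X(c).
\]
Then $\ln s-C_1\le h(s)\le\ln s$ with $C_1:=D_2/(1-m)$. Where $n>s_0$ we have $nh'(n)=1-D(n)$. The terms containing $\Delta c$ therefore cancel, and
\[
W_t+u\cdot\nabla W-D\Delta W=(h'D'-Dh'')|\nabla n|^2-h'\chi\nabla n\cdot\nabla c-\chi'|\nabla c|^2-\chi nf .
\]
Consider a spatial maximum point of $W$ at which $n>s_0$. If $D\not\equiv0$, then $\nabla W=0$ and $\Delta W\le0$ there, also on the boundary, since $\partial_\nu W=0$. Inserting $h'\nabla n=-\chi\nabla c$ and using \eqref{HD} gives
\begin{equation}\label{Wt}
W_t\le\Big\{\chi^2\Big(\frac{sD(s)}{1-D(s)}\Big)'\Big|_{s=n}+\chi^2-\chi'\Big\}|\nabla c|^2-\chi nf\le C|\nabla c|^2-\chi nf .
\end{equation}
If $D\equiv0$, the same inequality follows from \eqref{wloc}, because $b$ is tangent to $\partial\Omega$.

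For large $N$, let $z_0$ be a point at which $W$ first attains the value $\ln N-C_1$. Then $n\le N$ up to time $t_0$, while $n(z_0)\ge N/C$ and $W_t(z_0)\ge0$. So \eqref{Wt} yields the second assertion. The third follows by applying \eqref{Wt} to $W-C\int_0^t\|\nabla c\|_\infty^2$.
\end{proof}

\begin{lem}\label{Lfluid}
Suppose either that $\kappa=0$, or that $\Tm<\infty$ and $u\in L^q((0,\Tm);L^p(\Omega))$ with $p,q$ as in Theorem \ref{T3}. If $N\ge1$ and $n\le N$ up to time $t_0$, then $|u|\le CN^{3/7}$ up to time $t_0$. The constant is independent of $N$ and $t_0$, and for $\kappa=0$ also of $D$.
\end{lem}

\begin{proof}
Mass conservation gives $\|n\|_{7/4}\le CN^{3/7}$. For $\kappa=0$ the claim follows from \eqref{stokes} with $r=\frac74$.

In the other case, let $U:=\max_{s\le t_0}\|u(s)\|_\infty$ be attained at time $t$, and put $\tau:=U^{-2}$. We may assume that $U$ is large, so that $t\ge2\tau$. Then $\omega:=\|u\|_{L^q((t-2\tau,t);L^p)}$ is small. Choose $s\in(t-2\tau,t-\tau)$ with $\|u(s)\|_p\le\tau^{-1/q}\omega$. Apply Duhamel's formula from time $s$, and use $\|u\otimes u\|_{2p}\le CU^{3/2}\|u\|_p^{1/2}$ and H\"older's inequality:
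\[
U\le C\tau^{-\frac12}\omega+CU^{\frac32}\int_s^t(t-\sigma)^{-\frac12-\frac3{4p}}\|u(\sigma)\|_p^{\frac12}\,d\sigma+CN^{\frac37}\le C(\omega+\omega^{\frac12})U+CN^{\frac37}.
\]
The first term on the right can be absorbed.
\end{proof}

\section{The limit problem}
Rescaling at the points given by Lemma \ref{Lrec} will lead to the system
\begin{equation}\label{lim}
n_t+\nabla\cdot(n\nabla X(c))=0,\qquad c_t=\Delta c-nf(c)\qquad\mbox{in }\R^3\times(-\infty,0].
\end{equation}

\begin{defn}
An \emph{ancient solution} is a pair of bounded nonnegative functions $(n,c)$ which solves \eqref{lim} in the sense of distributions and satisfies $c\in W^{2,1}_p(Q_R)$ for all finite $p$ and $R$.
\end{defn}

\begin{thm}\label{TL}
Assume \eqref{H1}-\eqref{H3}. If $(n,c)$ is an ancient solution with $M:=\sup c>0$, then $n\equiv0$ and $c\equiv M$.
\end{thm}

The proof occupies Sections 3-6. There, unless indicated otherwise, constants depend only on $M$, $\chi$ and $f$. In particular, they do not depend on $\sup n$. The system and the number $M$ are invariant under translations and under the scaling
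\[
n^R(x,t):=R^2n(Rx,R^2t),\qquad c^R(x,t):=c(Rx,R^2t).
\]
Since $c_t\ge\Delta c-Kc$ for some constant $K$, and $c\not\equiv0$, we have $c>0$ everywhere.

We shall often use the following consequence of interior $W^{2,1}_p$ estimates. If $h$ and $h_t-\Delta h$ are bounded in a cylinder, then $h$ and $\nabla h$ are uniformly H\"older continuous in smaller cylinders, up to the final time. Hence smallness of $h$ in $L^1$ implies smallness of $|h|+|\nabla h|$ in $L^\infty$. Likewise, smallness of $\nabla h$ in $L^4$ implies its smallness in $L^\infty$.

We put
\begin{equation}\label{w}
w:=\frac n{\phi(c)},\qquad \mu:=-\phi'(c)\,nf(c)-\phi''(c)|\nabla c|^2 .
\end{equation}
Then $n\le w\le Cn$. Since $\phi(c)\nabla X(c)=-\nabla\phi(c)$, we have
\begin{equation}\label{phi}
\partial_t\phi(c)+\nabla\cdot(\phi(c)\nabla X(c))=(\partial_t-\Delta)\phi(c)=\mu .
\end{equation}
By \eqref{H3}, $\mu\le Cnf(c)$.

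Let $n_\varepsilon$ be a spatial mollification of $n$. The field $\nabla X(c)$ belongs to $L^p_{loc}W^{1,p}_{loc}$. The commutator lemma of DiPerna and Lions \cite{DL} therefore shows that $\partial_tn_\varepsilon+\nabla\cdot(n_\varepsilon\nabla X(c))\to0$ in $L^1_{loc}$. It follows that $n$ is continuous in time with values in $L^1_{loc}(\R^3)$, and that the chain rule applies to $C^1$ functions of $(t,c,n)$. In particular,
\begin{equation}\label{ren}
\partial_t\big(\phi(c)\beta(w)\big)+\nabla\cdot\big(\phi(c)\beta(w)\nabla X(c)\big)=\big(\beta(w)-w\beta'(w)\big)\mu .
\end{equation}
By one-sided mollification of $\beta$, this extends to piecewise linear $\beta$, with $\beta'$ the left derivative.

\begin{lem}\label{Lcomp}
Let $\bar\chi:=\max_{[0,M]}\chi$. There are $k_0,C_0>0$ with the following property. Let $s_1<s_2\le0$, and put $a(s):=\sup_{B_r(x_0)}|\nabla c(\cdot,s)|$ and $\underline c(s):=\inf_{B_r(x_0)}c(\cdot,s)$. If $w(\cdot,s_1)\le\Lambda$ in $B_r(x_0)$, then
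\[
\frac1{w(x,s_2)}\ge e^{-C_0\int_{s_1}^{s_2}a^2}\Big(\frac1\Lambda+k_0\int_{s_1}^{s_2}\underline c\Big)
\qquad\mbox{for a.e. $x$ with }\ |x-x_0|<r-\bar\chi\int_{s_1}^{s_2}a .
\]
\end{lem}

\begin{proof}
For suitable $k_0$ and $C_0$ we have $-\mu\le\phi(c)(C_0a^2-k_0\underline c\,w)$ in $B_r(x_0)$. Let $\bar w$ solve $\bar w'=C_0a^2\bar w-k_0\underline c\,\bar w^2$ with $\bar w(s_1)=\Lambda$. Then $y:=\phi(c)(w-\bar w)_+$ satisfies
\[
y_t+\nabla\cdot(y\nabla X(c))=-\one_{\{w>\bar w\}}\big(\bar w\mu+\phi(c)\bar w'\big)\le0\qquad\mbox{in }B_r(x_0)\times(s_1,s_2).
\]
Test this with $\zeta(|x-x_0|+\bar\chi\int_{s_1}^sa)$, where $\zeta\ge0$ is nonincreasing and vanishes on $[r,\infty)$. This shows that $w\le\bar w$ in the shrinking ball. The equation for $1/\bar w$ is linear and gives the stated bound.
\end{proof}

\begin{lem}\label{Linf}
We have
\begin{equation}\label{rep}
M-c=\Gamma*(nf(c)).
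\end{equation}
As $R\to\infty$, the functions $M-c^R$, $n^Rf(c^R)$ and $|\nabla c^R|^2$ tend to zero in $L^1_{loc}(\R^3\times(-\infty,0))$. Consequently $c^R\to M$, $n^R\to0$ and $\nabla c^R\to0$ in measure on each $Q_r$.
\end{lem}

\begin{proof}
By Duhamel's formula, the functions $e^{(t+T)\Delta}c(\cdot,-T)$ increase with $T$ and lie between $c$ and $M$. Their limit is a bounded ancient caloric function. It is therefore constant, and equal to $M$. This proves \eqref{rep}. Hence
\[
\int_{\R^3}\Gamma(y,\tau)\big(M-c(y,-\tau)\big)\,dy=\int_{-\infty}^{-\tau}\!\int_{\R^3}\Gamma(y,-s)\,nf(c)\,dy\,ds\to0\qquad\mbox{as }\tau\to\infty,
\]
because the last integral is the tail of a convergent one. Thus $M-c^R\to0$ in $L^1_{loc}$. For the other two functions, test the rescaled versions of
\[
(\partial_t-\Delta)(M-c)=nf(c),\qquad \tfrac12(\partial_t-\Delta)(M-c)^2+|\nabla c|^2=(M-c)nf(c)
\]
with cutoff functions.
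\end{proof}

\section{Consumption at high densities}
For $\lambda>0$, let $\sigma_\lambda:=nf(c)\one_{\{w>\lambda\}}$ be the consumption by the cells with $w>\lambda$. The next lemma is the core of the paper. Its constant $C_*$ does not depend on $\lambda$.

\begin{lem}\label{Lkey}
There is $C_*>0$ such that for each $\lambda>1$ one can find $\varepsilon(\lambda)>0$ with the following property. If $Q_{2r}^*(z)\subset\{t<0\}$ and $r^{-5}\iint_{Q^*_{2r}(z)}(M-c)\le\varepsilon(\lambda)$, then
\[
\iint_{Q_r^*(z)}\sigma_{\lambda r^{-2}}\le\frac{C_*}\lambda\iint_{Q_{2r}^*(z)}\sigma_{r^{-2}} .
\]
\end{lem}

\begin{proof}
After scaling and translating, we may take $r=1$ and $z=0$. Put
\[
\sigma:=\sigma_\lambda\one_{Q^*_{3/2}},\qquad s:=\iint\sigma,\qquad T:=\iint_{Q_2^*}\sigma_1,\qquad q:=\tfrac65 .
\]
Then $s\le T$. Testing the equation for $c$ with a cutoff gives $s\le C\varepsilon$, so we may assume $s\le1$. Fix $\eta\in C_0^\infty(Q_{5/4}^*)$ with $0\le\eta\le1$ and $\eta=1$ on $Q_1^*$. In this proof $C$ is independent of $\lambda$.

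{\it Step 1. Decomposition of $c$.} Write $c=M-v-\tilde v$ with $v:=\Gamma*\sigma$. By \eqref{rep}, both $v$ and $\tilde v$ lie between $0$ and $M-c$. The energy identity for $v$ gives the first estimate below. The second holds because $\Gamma,\nabla\Gamma\in L^q(\R^3\times(0,8))$:
\begin{equation}\label{v}
\iint_{Q_2^*}|\nabla v|^2\le Ms,\qquad \iint_{Q_2^*}\big(v^q+|\nabla v|^q\big)\le Cs^q .
\end{equation}
In $Q^*_{3/2}$ we have $0\le\tilde v_t-\Delta\tilde v\le C\lambda$, and $\iint_{Q_2^*}\tilde v\le\varepsilon$. Hence
\[
\delta:=\sup_{Q^*_{5/4}}\big(\tilde v+|\nabla\tilde v|\big)
\]
is as small as we wish if $\varepsilon=\varepsilon(\lambda)$ is small. We assume $\delta\le\min\{1,M/4\}$. Let
\[
\mathcal G:=Q^*_{5/4}\cap\{v\le M/4,\ |\nabla v|\le1\}.
\]
On $\mathcal G$ we have $c\ge M/2$ and $|\nabla c|\le2$. On $Q^*_{5/4}\setminus\mathcal G$ we have $1+|\nabla c|\le C(v^q+|\nabla v|^q)$. The set $E:=Q^*_{5/4}\cap\{w>\lambda\}$ therefore satisfies
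\begin{equation}\label{E}
|E|\le Cs+Cs^q\le Cs .
\end{equation}

{\it Step 2. An upper bound for $\iint_E\eta\mu$.} Let $B:=\phi(c)\big(\min\{w,\lambda\}-\min\{w,1\}\big)$. By \eqref{ren},
\[
B_t+\nabla\cdot(B\nabla X(c))=\big(\lambda\one_{\{w>\lambda\}}-\one_{\{w>1\}}\big)\mu .
\]
Test this with $\eta$ and use $\mu\le Cnf(c)$:
\[
\lambda\iint_E\eta\mu\le CT+C\iint_{Q^*_{5/4}}B\,(1+|\nabla c|).
\]
On $\mathcal G$ we have $0\le B\le n\one_{\{w>1\}}\le C\sigma_1$. Elsewhere we use $0\le B\le\lambda$ and \eqref{v}. It follows that
\begin{equation}\label{up}
\iint_E\eta\mu\le\frac{CT}\lambda+Cs^q .
\end{equation}

{\it Step 3. A lower bound.} Let $\Psi(\xi):=\phi(M-\xi)$ for $\xi\in[0,M]$. This function is convex, and $\Psi'(0)=\chi(M)\phi(M)>0$. In $Q^*_{5/4}$ we have
\[
|c-(M-v)|\le\delta,\qquad |\nabla c|^2\le(1+\delta)|\nabla v|^2+2\delta .
\]
By the definition of $\mu$, on $E$ we thus get
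\[
\mu\ge\Psi'(v)\sigma-\Psi''(v)|\nabla v|^2-C\delta\big(\sigma+|\nabla v|^2+1\big).
\]
The first two terms on the right equal $(\partial_t-\Delta)\Psi(v)$. On $Q^*_{5/4}\setminus E$ this expression is nonpositive, because $\sigma=0$ there and $\Psi''\ge0$. With \eqref{v} and \eqref{E} we obtain
\begin{align*}
\iint_E\eta\mu&\ge\iint\eta\,(\partial_t-\Delta)\Psi(v)-C\delta s\\
&=\Psi'(0)\iint\eta\sigma-\iint\big(\Psi(v)-\Psi(0)-\Psi'(0)v\big)(\eta_t+\Delta\eta)-C\delta s\\
&\ge\Psi'(0)\iint_{Q_1^*}\sigma_\lambda-Cs^q-C\delta s .
\end{align*}
In the last line we used $v^2\le Cv^q$. Combining this with \eqref{up} and $s\le T$ gives
\[
\iint_{Q_1^*}\sigma_\lambda\le C\Big(\frac1\lambda+\delta+s^{q-1}\Big)T .
\]
It remains to choose $\varepsilon$ so small that $\delta+s^{q-1}\le1/\lambda$.
\end{proof}

We now iterate this estimate over all scales. Reducing the scale by a factor $J$ gains a factor $J^{-2}$ from Lemma \ref{Lkey}, and another factor $J^{-2}$ from the choice of a time interval. In three dimensions the normalization costs only $J^3$.

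\begin{lem}\label{Lslice}
Let $\gamma\in(0,M)$. For all sufficiently large $R$ there is $t_0\in(-3,-2)$ such that
\begin{gather}
\rho^{-5}\iint_{Q_\rho^*(x,t_0)}(M-c^R)\le\gamma\qquad\mbox{for all }x\in B_2\mbox{ and }\rho\in(0,1],\label{slice1}\\
\int_{B_2}\big(n^R+n^R\ln_+n^R+|\nabla c^R|^2\big)(x,t_0)\,dx\le\gamma .\label{slice2}
\end{gather}
In particular, $c^R(\cdot,t_0)\ge M/2$ in $B_2$.
\end{lem}

\begin{proof}
We drop the index $R$, and write $o(1)$ for quantities that tend to zero as $R\to\infty$, uniformly in $t$ and $k$. Fix $J:=\max\{10,128C_*\}$. For $k\ge1$ and $t\in F_0:=(-3,-2)$, put $r_k:=J^{-k}$, $\sigma^k:=\sigma_{r_k^{-2}}$ and
\[
U_k(t):=B_{2+10r_k}\times(t-100r_k^2,t+100r_k^2),\qquad U_k'(t):=B_{2+4r_k}\times(t-6r_k^2,t+6r_k^2).
\]
With $\delta\in(0,1)$ to be chosen, define
\[
T_k(t):=r_k^{-3}\iint_{U_k(t)}\sigma^k,\qquad F_k:=\{t\in F_{k-1}:\ T_k(t)\le\delta2^{-k}\},
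\]
and let $S_k$ be the integral of $\sigma^k$ over $\bigcup_{t\in F_{k-1}}U_k(t)$. By Lemma \ref{Linf}, $S_1=o(1)$.

{\it Step 1.} We claim that if $t\in F_k$ and $Q:=Q_{2r_k}^*(z)\subset U_k'(t)$, then
\begin{equation}\label{good}
r_k^{-5}\iint_Q(M-c)\le C\delta^{2/5}+o(1),
\end{equation}
with $C$ independent of $k$. Writing $U_j=U_j(t)$, decompose
\[
nf(c)=\sum_{j=0}^{k-1}\tau_j+\sigma^k\one_{U_k},
\]
where $\tau_0:=nf(c)-\sigma^1\one_{U_1}$ and $\tau_j:=\sigma^j\one_{U_j}-\sigma^{j+1}\one_{U_{j+1}}$ for $j\ge1$. Each $\tau_j$ is nonnegative, and $\tau_j\le Cr_{j+1}^{-2}$ in $U_{j+1}$. By \eqref{rep} it suffices to estimate the heat potentials of these pieces.

The function $\Gamma*\tau_0$ lies between $0$ and $M-c$, and its source is bounded in $U_1$. By Lemma \ref{Linf} and interior estimates, it is $o(1)$ uniformly in $U_1'(t)$.

Let $1\le j<k$, $z'\in U_k'(t)$ and $0<\rho\le r_{j+1}$. Then $Q_\rho(z')\subset U_{j+1}$, and $\Gamma(z'-\cdot)\le C\rho^{-3}$ outside $Q_\rho(z')$. Hence
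\[
(\Gamma*\tau_j)(z')\le C\rho^2r_{j+1}^{-2}+C\rho^{-3}r_j^3\,\delta2^{-j}.
\]
The choice $\rho=(\delta2^{-j})^{1/5}r_{j+1}$ bounds this by $C(\delta2^{-j})^{2/5}$, which is summable in $j$.

Finally, $\iint_Q\Gamma*(\sigma^k\one_{U_k})\le8r_k^2\cdot r_k^3T_k(t)\le8\delta r_k^5$. This proves \eqref{good}.

{\it Step 2.} Take $\delta$ so small and $R$ so large that the right-hand side of \eqref{good} is at most $\min\{\varepsilon(J^2),J^{-5}\gamma\}$. Then Lemma \ref{Lkey} applies with $\lambda=J^2$ and $r=r_k$ at every center in
\[
V_k:=\bigcup_{t\in F_k}B_{2+2r_k}\times(t-2r_k^2,t+2r_k^2).
\]
Integrate its conclusion over these centers. For $t\in F_k$ and $z'\in U_{k+1}(t)$ we have $Q_{r_k}^*(z')\subset V_k$. Moreover $|Q^*_{2r}|=32|Q_r^*|$. Fubini's theorem therefore gives
\begin{equation}\label{Sk}
S_{k+1}\le32C_*J^{-2}S_k\le(4J)^{-1}S_k .
\end{equation}
Again by Fubini's theorem, $\int_{F_{k-1}}T_k\le200r_k^{-1}S_k$. Chebyshev's inequality yields
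\[
|F_{k-1}\setminus F_k|\le200\,\delta^{-1}(2J)^kS_k\le C\delta^{-1}2^{-k}S_1 .
\]
Thus $F:=\bigcap_kF_k$ has measure at least $\frac12$ for large $R$.

{\it Step 3.} Every $t_0\in F$ satisfies \eqref{slice1}. For $\rho\le r_1$ this follows from \eqref{good}, and for $\rho>r_1$ from Lemma \ref{Linf}. Letting $\rho\to0$ shows that $c\ge M/2$ on $B_2\times F$. On this set, therefore,
\[
n+n\ln_+n\le Cnf(c)+C\sum_{k\ge1}\sigma^k .
\]
By \eqref{Sk} and Lemma \ref{Linf}, the integral of $n+n\ln_+n+|\nabla c|^2$ over $B_2\times F$ is $o(1)$. Hence some $t_0\in F$ also satisfies \eqref{slice2}.
\end{proof}

\section{An energy-type inequality}
Starting from the time just constructed, the entropy can be localized by a cutoff in space alone.

\begin{lem}\label{Len}
Let $\gamma>0$. For all sufficiently large $R$ there is $t_0\in(-3,-2)$ such that \eqref{slice1} holds and
\begin{equation}\label{L4}
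\int_{t_0}^0\int_{B_1}|\nabla c^R|^4\le\gamma .
\end{equation}
\end{lem}

\begin{proof}
We drop the index $R$. Let $\eta:=\xi^{16}$, where $\xi\in C_0^\infty(B_2)$, $0\le\xi\le1$ and $\xi=1$ on $B_1$. For $\delta\in(0,1)$ put
\[
\varrho:=\int_M^c\frac{ds}{g(s)},\qquad Z:=|\nabla\varrho|=\frac{|\nabla c|}{g},\qquad e:=\frac{|\nabla c|^2}{2g},\qquad H:=n\ln\frac n\delta-n .
\]
Here and below $g$, $\chi$ and $X$ are evaluated at $c$. Note that $H\ge-\delta$. The chain rule gives
\begin{align*}
\frac d{dt}\int\eta H&=\int H\,\nabla X\cdot\nabla\eta-\int\eta n\big(\chi\Delta c+\chi'|\nabla c|^2\big),\\
\frac d{dt}\int\eta e&=-\int\big(\Delta c-nf\big)\Big\{\nabla\cdot\Big(\frac{\eta\nabla c}g\Big)+\frac{\eta g'|\nabla c|^2}{2g^2}\Big\}.
\end{align*}
In the second identity, the contribution of $\Delta c$ equals
\[
\int e\,\Delta\eta-\int\eta g|\nabla^2\varrho|^2+\int\frac{\eta g''}{2g^2}|\nabla c|^4 .
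\]
For smooth positive $c$ this follows by integration by parts. It extends to $c(\cdot,t)\in W^{2,p}_{loc}$ by density. The contribution of $nf$ equals
\[
\int n\,\nabla X\cdot\nabla\eta+\int\eta n\Big(\chi\Delta c-\frac{\chi g'}{2g}|\nabla c|^2\Big).
\]
By \eqref{H2} we have $g''\le0$ and $\chi'+\frac{\chi g'}{2g}=\frac{(\chi f)'}{2f}\ge0$. Adding the two identities thus gives
\begin{equation}\label{e1}
\frac d{dt}\int\eta(H+e)+\int\eta g|\nabla^2\varrho|^2\le\int e\,\Delta\eta+\int n\ln\frac n\delta\,\nabla X\cdot\nabla\eta .
\end{equation}

We need two further dissipative terms. Since $\nabla g=g'g\nabla\varrho$, we have $\int\eta g'gZ^4=-\int g\,\nabla\cdot(\eta Z^2\nabla\varrho)$. As $g'$ is bounded away from zero on $[0,M]$, Young's inequality yields
\begin{equation}\label{e2}
\int\eta gZ^4\le C\int\eta g|\nabla^2\varrho|^2+C\int gZ^3|\nabla\eta| .
\end{equation}
Next,
\[
\frac d{dt}\int\eta nX=\int nX\,\nabla X\cdot\nabla\eta+\int\eta n\chi\big(\Delta c+\chi|\nabla c|^2-\chi gn\big).
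\]
Since $\Delta c=g\Delta\varrho+g'gZ^2$, there is $k>0$ such that
\begin{equation}\label{e3}
\frac d{dt}\int\eta nX+k\int\eta gn^2\le C\int\eta g\big(|\nabla^2\varrho|^2+Z^4\big)+C\int gnZ|\nabla\eta| .
\end{equation}

Put $Y:=\xi^4(Z^4+n^2)^{1/4}$. We have $|\nabla\eta|+|\Delta\eta|\le C\xi^{14}$ and $|n\ln(n/\delta)|\le C_\delta(n^{1/2}+n^{5/4})$. Hence every integrand above that contains a derivative of $\eta$ is at most $C_\delta\,g\,(Y^2+Y^{7/2})$. For each $\theta>0$,
\[
Y^2+Y^{7/2}\le\theta Y^4+C_\theta\min\{1,Y\}.
\]
Combining \eqref{e1}-\eqref{e3}, we find $k_1,k_2>0$, independent of $\delta$, such that
\[
\frac d{dt}\int\eta\,(H+e+k_1nX)+k_2\int gY^4\le C_\delta\int_{B_2}\min\{1,Y\}.
\]
Apply Lemma \ref{Lslice} with a parameter $\gamma'<\min\{\gamma,M\}$, and integrate from the resulting time $t_0$. Since $H\ge-\delta$, and $|\nabla c|^4\le CgY^4$ on $B_1$, we get
\[
\int_{t_0}^0\int_{B_1}|\nabla c|^4\le C\delta+C_\delta\gamma'+C_\delta\int_{-3}^0\int_{B_2}\min\{1,Y\}.
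\]
By Lemma \ref{Linf}, $Y\to0$ in measure as $R\to\infty$. We conclude by choosing first $\delta$ small, then $\gamma'$ small, and finally $R$ large.
\end{proof}

\section{The Liouville theorem}

\noindent{\bf Proof of Theorem \ref{TL}.}
We shall choose $K\ge64$ large and then $\gamma>0$ small, both depending only on $M$, $\chi$ and $f$. Let $R$ be large, write $(n,c)$ for $(n^R,c^R)$, and take $t_0$ from Lemma \ref{Len}.

{\it Step 1. A good sphere.} By \eqref{L4} and the weak type $(1,1)$ inequality for the one-sided maximal function, there is $r_*\in(\frac12,1)$ such that
\begin{equation}\label{shell}
\int_{t_0}^0\int_{\{r_*-s<|x|<r_*\}}|\nabla c|^4\le4\gamma s\qquad\mbox{for all }s>0 .
\end{equation}
For $x\in B_{r_*}$ and $t\in(t_0,0]$, put
\[
d(x,t):=\min\big\{r_*-|x|,\ \sqrt{t-t_0}\big\}.
\]

{\it Step 2. Improvement of a barrier.} We claim that there is $k>0$ such that, for every $t\in(t_0,0]$,
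\begin{equation}\label{improve}
d^2w\le K\ \mbox{ in }B_{r_*}\times(t_0,t]\qquad\Longrightarrow\qquad (d^2w)(\cdot,t)\le\frac K{1+k}\ \mbox{ in }B_{r_*}.
\end{equation}
Fix $x\in B_{r_*}$. Move $(x,t_0)$ to the origin, and rescale so that $d(x,t)$ becomes $\sqrt K$. The product $d^2w$ is invariant under this operation. The time $t$ becomes some $t_1\ge K$, and $t_1>K$ can occur only if $d(x,t)=r_*-|x|$. The hypothesis gives
\begin{equation}\label{wb}
w\le4\ \mbox{ in }B_{\sqrt K/2}\times[K/4,t_1],\qquad w\le(1-2/\sqrt K)^{-2}\ \mbox{ in }B_2\times[K,t_1].
\end{equation}
It suffices to show that $w(\cdot,t_1)\le(1+k)^{-1}$ in $B_1$.

By \eqref{slice1}, the integral of $M-c$ over $B_{\sqrt K}\times(0,K)$ is at most $\gamma K^{5/2}$. If $t_1>K$, then by \eqref{shell} the integral of $|\nabla c|^4$ over $B_{\sqrt K/2}\times(0,t_1)$ is at most $8\gamma\sqrt K$. Let $a(s)$ and $\underline c(s)$ be as in Lemma \ref{Lcomp} for the ball $B_2$. Interior estimates and \eqref{wb} give
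\begin{equation}\label{small}
a\le o(1)\ \mbox{ on }[K/2,t_1],\qquad \underline c\ge M/2\ \mbox{ on }[K/2,K].
\end{equation}
Here $o(1)\to0$ as $\gamma\to0$ for fixed $K$, uniformly in $x$, $t$ and $R$.

In the first region of \eqref{wb}, $c$ is a positive solution of $c_t=\Delta c-Vc$ with $0\le V\le C$. The interior gradient estimate and the parabolic Harnack inequality therefore give $C_1$, independent of $K$, such that
\begin{equation}\label{harn}
a(s)\le C\sup_{B_3\times[s-1,s]}c\le C_1\,\underline c(s+1)\qquad\mbox{for }K\le s\le t_1-1 .
\end{equation}
We distinguish two cases.

Suppose first that $\bar\chi\int_K^{t_1}a\le\frac12$. For small $\gamma$ we then have $\bar\chi\int_{K/2}^{t_1}a\le1$ and $\int_{K/2}^{t_1}a^2=o(1)$. Lemma \ref{Lcomp} with $s_1=K/2$, together with \eqref{small}, yields
\[
\frac1{w(\cdot,t_1)}\ge(1-o(1))\,\frac{k_0MK}4\qquad\mbox{in }B_1 .
\]

Otherwise there is $s_1\in[K,t_1)$ with $\bar\chi\int_{s_1}^{t_1}a=\frac12$. Again $\int_{s_1}^{t_1}a^2=o(1)$, and $t_1-s_1>1$ for small $\gamma$. By \eqref{harn},
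\[
\int_{s_1}^{t_1}\underline c\ge\frac1{C_1}\int_{s_1}^{t_1-1}a\ge\frac1{2\bar\chi C_1}-o(1).
\]
Lemma \ref{Lcomp} and \eqref{wb} now give
\[
\frac1{w(\cdot,t_1)}\ge(1-o(1))\Big\{\Big(1-\frac2{\sqrt K}\Big)^2+\frac{k_0}{2\bar\chi C_1}-o(1)\Big\}\qquad\mbox{in }B_1 .
\]
If $K$ is large and then $\gamma$ is small, both lower bounds exceed $1+k$ with $k:=k_0/(4\bar\chi C_1)$. This proves \eqref{improve}.

{\it Step 3. Conclusion.} Since $w$ is bounded, the hypothesis of \eqref{improve} holds for $t$ close to $t_0$. Let $t^*$ be the supremum of the times for which it holds. It holds at $t^*$ as well, by continuity in $L^1_{loc}$.

Suppose that $t^*<0$. The function $\nabla c$ is bounded, with a bound that may depend on $R$. Lemma \ref{Lcomp} therefore shows that, for small $\tau>0$ and with $C=C(R)$,
\[
w(x,t^*+\tau)\le e^{C\tau}\operatorname*{ess\,sup}_{B_{C\tau}(x)}w(\cdot,t^*).
\]
Combine this with the conclusion of \eqref{improve} at $t^*$ and the continuity of $d$. Near $\partial B_{r_*}$, use instead that $w$ is bounded and $d$ is small. We find that $d^2w\le K$ slightly beyond $t^*$, a contradiction. Hence $t^*=0$, and so $n^R\le16K$ in $Q_{1/4}$.

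In the original variables this says that $n\le16KR^{-2}$ in $Q_{R/4}$ for all large $R$. Thus $n\equiv0$, and $c\equiv M$ by \eqref{rep}.\qed

\section{Global solutions for \eqref{CNS}-\eqref{BC}}
The following consequence of Harnack's inequality ensures that the rescaled solutions have a nonconstant limit.

\begin{lem}\label{Lgl}
Let $c\in W^{2,1}_p(Q_2)$, $p>5$, satisfy $0<c\le M_0$ and
\[
c_t=a^{ij}\partial_{ij}c+\beta\cdot\nabla c-Vc\qquad\mbox{in }Q_2,
\]
where $(a^{ij})$ is uniformly elliptic and Lipschitz, $\beta$ and $V$ are bounded, and $V\ge0$. Then $|\nabla c(0,0)|\le Cc(0,0)^{3/4}$, where $C$ depends only on $M_0$ and the bounds for the coefficients.
\end{lem}

\begin{proof}
Put $\epsilon:=c(0,0)$ and $S(r):=\sup_{Q_r}c$. For $s\in(0,1)$, a chain of $O(1/s)$ Harnack inequalities \cite{KS} gives $c\le\epsilon e^{C/s}$ in $B_1\times[-1,-s]$. For a suitable $C_1$ and all $\ell\ge1$, the function
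\[
\epsilon e^{C/s}+S(2)\exp\big(\ell(|x|^2-1)+C_1\ell^2(t+s)\big)
\]
is a supersolution in $B_1\times(-s,0]$, and it dominates $c$ on the parabolic boundary. Taking $\ell=1/(4C_1s)$, we get
\[
S(\tfrac12)\le\epsilon e^{C/s}+S(2)e^{-1/(8C_1s)}\qquad\mbox{for all small }s.
\]
Optimizing in $s$ gives $S(\frac12)\le C\epsilon^\theta S(2)^{1-\theta}$ for some $\theta\in(0,1)$. The same inequality holds at all smaller scales. Hence $S(2\cdot4^{-j})\le C_j\epsilon^{1-(1-\theta)^j}$. Choose $j$ with $(1-\theta)^j\le\frac14$ and apply the interior gradient estimate.
\end{proof}

\begin{lem}\label{Lbd}
If $\kappa=0$, then $n$ is bounded in $\Omega\times(0,\Tm)$, uniformly over all admissible $D$. If $\Tm<\infty$ and $u\in L^q((0,\Tm);L^p(\Omega))$ with $p,q$ as in Theorem \ref{T3}, then $n$ is bounded as well.
\end{lem}

\begin{proof}
Suppose not. Then there are admissible $D_k$, solutions $(n_k,c_k,u_k)$, numbers $N_k\to\infty$ and points $z_k=(x_k,t_k)$ satisfying \eqref{rec}. In the second case the solution is the same for all $k$. By Lemma \ref{Lfluid} and \eqref{gradc},
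\[
|u_k|\le CN_k^{3/7},\qquad |\nabla c_k|\le C\sqrt{N_k}\qquad\mbox{for }t\le t_k .
\]
The last part of \eqref{rec} then shows that $N_kt_k\to\infty$. With $r_k:=N_k^{-1/2}$, put
\[
(\tilde n_k,\tilde c_k,\tilde u_k)(y,s):=(r_k^2n_k,\,c_k,\,r_ku_k)(x_k+r_ky,\ t_k+r_k^2s)\qquad(s\le0).
\]
Then $0\le\tilde n_k\le1$, and $\tilde u_k\to0$ uniformly. The rescaled equations are
\begin{align*}
\partial_s\tilde n_k+\nabla\cdot\big(\tilde n_k(\tilde u_k+\nabla X(\tilde c_k))\big)&=\Delta\mathcal A_k,\\
\partial_s\tilde c_k+\tilde u_k\cdot\nabla\tilde c_k&=\Delta\tilde c_k-\tilde n_kf(\tilde c_k),
\end{align*}
where, by \eqref{HD},
\[
0\le\mathcal A_k:=\frac1{N_k}\int_0^{N_k\tilde n_k}D_k(\sigma)\,d\sigma\le\frac{D_2}mN_k^{m-1}\to0 .
\]

Along a subsequence, $\operatorname{dist}(x_k,\partial\Omega)/r_k$ either tends to infinity or stays bounded. In the first case the rescaled domains exhaust $\R^3$. In the second case we use boundary normal coordinates, and extend $\tilde n_k$ and $\tilde c_k$ evenly across the flattened boundary. Since $\partial_\nu c_k=0$, the extension of $\tilde c_k$ is locally in $W^{2,1}_p$. It solves an equation as in Lemma \ref{Lgl}, with $a^{ij}\to\delta^{ij}$ and $\beta\to0$ locally uniformly.

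In both cases $\tilde c_k$ is bounded in $W^{2,1}_p(Q_R)$ for all finite $p$ and $R$, once $k$ is large. Along a further subsequence, $\tilde c_k\to c$ and $\nabla\tilde c_k\to\nabla c$ uniformly on each $Q_R$, and $\tilde n_k\rightharpoonup n$ weakly-$*$ in $L^\infty$.

Apart from $\Delta\mathcal A_k$, both equations are linear in $\tilde n_k$, so we may pass to the limit. In the boundary case it suffices to do this for even test functions. These satisfy the Neumann condition, so both derivatives in $\Delta\mathcal A_k$ can be moved onto them. Thus $(n,c)$ is an ancient solution, and $c$ is constant by Theorem \ref{TL}.

On the other hand, \eqref{rec} and Lemma \ref{Lgl} give
\[
0<\tilde c_k(0,0)\le C|\nabla\tilde c_k(0,0)|^2\le C\tilde c_k(0,0)^{3/2}.
\]
So $\tilde c_k(0,0)$ and $|\nabla\tilde c_k(0,0)|$ are bounded away from zero. Hence $\nabla c(0,0)\ne0$, a contradiction.
\end{proof}

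\noindent{\bf Proof of Theorem \ref{T3}.} If $\Tm<\infty$ and $u$ belonged to one of the stated classes, then $n$ and $u$ would be bounded, by Lemmas \ref{Lbd} and \ref{Lfluid}. This contradicts Lemma \ref{Lloc}.\qed

\medskip
\noindent{\bf Proof of Theorems \ref{T1} and \ref{T2}.} Lemmas \ref{Lbd} and \ref{Lfluid} together with \eqref{gradc} give \eqref{bound} on $(0,\Tm)$, uniformly over all admissible $D$. By Lemma \ref{Lloc}, $\Tm=\infty$.

It remains to prove \eqref{rate} and uniqueness. Let $(n,c,u)$ be a solution with $D\equiv0$. On $[0,T]$, the functions $\nabla n$ and $\nabla^2c$ are bounded. Let $(n_D,c_D,u_D)$ be a solution with $0\le D\le\varepsilon$, and put
\[
(\hat n,\hat c,\hat u):=(n_D-n,\ c_D-c,\ u_D-u),\qquad b:=u+\nabla X(c),\qquad \hat b:=\hat u+\nabla\big(X(c_D)-X(c)\big).
\]
By \eqref{bound},
\[
|\hat b|+|\nabla\cdot\hat b|\le C\big(|\hat u|+|\hat c|+|\nabla\hat c|+|\Delta\hat c|\big).
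\]
Subtracting the equations for the densities and testing with $\hat n$ gives
\[
\frac12\frac d{dt}\|\hat n\|_2^2=-\frac12\int_\Omega\hat n^2\,\nabla\cdot(b+\hat b)-\int_\Omega\hat n\,\nabla\cdot(n\hat b)-\int_\Omega D(n_D)\nabla n_D\cdot\nabla\hat n .
\]
The last term is at most $\frac\varepsilon4\|\nabla n\|_2^2$. Put $y:=\|\hat n\|_2^2+\|\hat c\|_{W^{1,2}(\Omega)}^2+\|\hat u\|_2^2$. Since $\hat n$ is uniformly bounded, we obtain
\[
\frac d{dt}\|\hat n\|_2^2\le\|\Delta\hat c\|_2^2+Cy+C\varepsilon .
\]
Testing the other two difference equations with $\hat c-\Delta\hat c$ and with $\hat u$ gives
\[
\frac d{dt}\Big(\|\hat c\|_{W^{1,2}(\Omega)}^2+\|\hat u\|_2^2\Big)+\|\Delta\hat c\|_2^2\le Cy .
\]
Hence $y'\le Cy+C\varepsilon$ on $(0,T)$, and $y(0)=0$. Gronwall's lemma yields \eqref{rate}. The case $\varepsilon=0$ gives the uniqueness assertion of Theorem \ref{T1}.\qed

\end{document}
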